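\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}

\title{One Euler product, and almost prime $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewulis bounded the number of prime factors which a product of $k$ admissible linear forms has infinitely often, for $2\le k\le 10$, both unconditionally and under the generalized Elliott--Halberstam conjecture. We give a short proof of all eighteen of his bounds. The complete additivity of $\Omega$ and a logarithmic average reduce the sieve analysis to one Euler product. The variational problems are settled by closed formulas which can be checked on a pocket calculator.
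\end{abstract}

\section{Introduction}

\subsection*{State of the art}

\begin{defi}[Admissible tuples]
Let $L_i(n)=A_in+B_i$, $1\le i\le k$, be distinct linear forms with integer coefficients and $A_i>0$, and let $\mathcal P=L_1\cdots L_k$. The tuple is \emph{admissible} if no prime divides all the values of $\mathcal P$. We write $DHL_\Omega[k;\varrho]$ for the statement that every admissible $k$-tuple has $\Omega(\mathcal P(n))\le\varrho$ for infinitely many positive integers $n$.
\end{defi}

The prime tuples conjecture is $DHL_\Omega[k;k]$, and Chen's method \cite{Chen} gives $DHL_\Omega[2;3]$. The main steps for larger $k$ are collected below; \cite{Lew} has a fuller account.

\begin{center}
Table A. Values of $\varrho$ for which $DHL_\Omega[k;\varrho]$ was proved unconditionally.\\[1ex]
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}\hline
$k$ & 3&4&5&6&7&8&9&10\\\hline
Halberstam, Richert \cite{HR} &10&15&19&24&29&34&39&45\\
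Ho, Tsang \cite{HT} &&&&&24&28&33&38\\
Maynard \cite{May3,MayK} &7&11&15&18&22&26&30&34\\
Lewulis \cite{Lew18,Lew} &&&14&&21&25&29&33\\\hline
\end{tabular}
\end{center}

Under the generalized Elliott--Halberstam conjecture ($GEH$), the paper \cite{Lew} obtains smaller values. Our aim is a simpler proof of its main theorem, in both settings. We do not improve the values.

\subsection*{Notation}

\begin{itemize}
\item $p$ is a prime, $\tau$ is the divisor function, $*$ is Dirichlet convolution, and $\Omega$ counts prime factors with multiplicity.
\item $\log_x y:=\log y/\log x$, $\ y_+:=\max(y,0)$, $\ H_n:=\sum_{1\le j\le n}1/j$, and $\partial_yg(t):=g(t+y)-g(t)$.
\item $\Delta(f;a\bmod q):=\sum_{m\equiv a\bmod q}f(m)-\frac1{\varphi(q)}\sum_{(m,q)=1}f(m)$.
\item $\cR_k$ is the simplex $\{t\in[0,\infty)^k: t_1+\dots+t_k\le1\}$. The extended simplex $\cR_k'$ is the set of $t\in[0,\infty)^k$ with $\sum_{j\ne i}t_j\le1$ for every $i$.
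\item For $F$ on $[0,\infty)^k$, the suprema of $t_1+\dots+t_k$ and of $t_1+\dots+t_{k-1}$ on the support of $F$ are $S(F)$ and $S'(F)$. For a function $\Upsilon$ of one variable, $S(\Upsilon)$ is defined in the same way.
\item $\Omega_\Upsilon(m):=\sum_{p^j\mid m,\ j\ge1}\Upsilon(\log_xp)$. This function is completely additive, and $\Omega_1=\Omega$.
\end{itemize}
The parameter $x$ tends to infinity. Implied constants may depend on anything declared fixed.

\subsection*{The general set-up}

Fix $k\ge2$ and an admissible tuple. We normalize it as in \cite{HB}. Let $W$ be the product of the primes which are at most $8k$ or divide the non-zero integer $\prod_iA_i\prod_{i<j}(A_iB_j-A_jB_i)$. Choose $b$ with $(\mathcal P(b),W)=1$ and replace $n$ by $Wn+b$. From now on each $A_i$ has exactly the same prime factors as $W$, and for every $n$ the numbers $W,L_1(n),\dots,L_k(n)$ are pairwise coprime. Put
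\[
\fS:=\prod_{p\mid W}\Big(1-\frac1p\Big)^{-k}\prod_{p\nmid W}\Big(1-\frac kp\Big)\Big(1-\frac1p\Big)^{-k}>0 .
\]
Fix a small $\eta>0$ and a smooth $\psi\ge0$ of integral $1$ supported on $[1+\eta,1+2\eta]$. We work with the logarithmic average
\[
\E[u]:=\frac{(\log x)^{k-1}}{\fS}\sum_{n\ge1}\frac{\psi(\log_xn)}{n}\,u(n).
\]

\begin{lemma}\label{crit}
Let $\varrho$ be an integer. Suppose that weights $\nu\ge0$, depending on $x$, satisfy $\E[\nu]\to\alpha>0$ and $\limsup\E[\Omega(L_i)\nu]\le\beta$ for every $i$. If $k\beta/\alpha<\varrho+1$, then $\Omega(\mathcal P(n))\le\varrho$ infinitely often.
\end{lemma}

\begin{proof}
Otherwise $\sum_i\E[\Omega(L_i)\nu]\ge(\varrho+1)\E[\nu]$ for all large $x$.
\end{proof}

We shall use this lemma to prove the following.

\begin{thm}[Main Theorem; Lewulis \cite{Lew}]\label{main}
$DHL_\Omega[k;\varrho_k]$ holds for the values $\varrho_k$ in Table B.
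\end{thm}

\begin{center}
Table B.\\[1ex]
\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|}\hline
$k$ &2&3&4&5&6&7&8&9&10\\\hline
Unconditionally &4&7&11&14&18&21&25&29&33\\
Assuming $GEH$ &3&6&8&11&14&17&21&24&27\\\hline
\end{tabular}
\end{center}

The strategy comes from \cite{Lew}. So do the functional to be minimized and the idea of combining Richert's weights \cite{Ric} with the $\varepsilon$-trick and the extended simplex of \cite{Pol}. Maynard \cite[\S3]{MayK} had earlier suggested evaluating the sum with $\Omega$ directly, and reported technical obstacles. The Fourier treatment of smooth sieve weights is that of \cite{GT} and \cite[Lemma 4.1]{Pol}; it was applied to sums twisted by $\tau$ in \cite{MV}. The simplifications made here are these.
\begin{enumerate}
\item The identity $\Omega(rm)=\Omega(r)+\Omega(m)$ exhibits the sifted sequence as a convolution to which $GEH$ applies directly. There is no need to remove small or repeated prime factors, nor for an almost-primality estimate or an equidistribution theorem for almost primes.
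\item With the logarithmic average, the main term is an absolutely convergent Euler product. This replaces the decomposition by the number of prime factors, the limiting argument, and the combinatorial identity from \cite{Pol} used in \cite{Lew}.
\item The $\varepsilon$-trick becomes one pointwise inequality, with no approximation by tensor products.
\item Seventeen of the eighteen cases follow from one explicit formula, and the last from a few beta integrals. Computer integration is not needed.
\end{enumerate}

\subsection*{Preparing the sieve}

For a smooth compactly supported $F\colon[0,\infty)^k\to\mathbf R$ we use the multidimensional Selberg weights of Maynard \cite{MayS} and Tao:
\[
\lambda_F(n):=\sum_{d_i\mid L_i(n)\ \forall i}\mu(d_1)\cdots\mu(d_k)\,\widetilde F(\log_xd_1,\dots,\log_xd_k),
\qquad
\widetilde F(t):=\int_{s_i\ge t_i\ \forall i}F(s)\,ds .
\]
They are linear in $F$. An upper bound for a sum of coordinates on the support of $F$ also holds on the support of $\widetilde F$.

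\subsection*{Distributional claims concerning primes}

We take $GEH[\vartheta]$ in the form of \cite[Claim 2.6]{Pol}. Let $\epsilon>0$ be fixed, let $N,M\gg X^\epsilon$ with $NM\asymp X$, and let $\alpha,\beta$ be supported on $[N,2N]$, $[M,2M]$ and bounded by $(\tau\log X)^{O(1)}$. Suppose that $\beta$ satisfies the Siegel--Walfisz condition
\[
\Delta(\beta\one_{(\cdot,r)=1};a\bmod q)\ll\tau(qr)^{O(1)}M\log^{-A}X
\]
for all $q,r\ge1$, $(a,q)=1$ and every fixed $A$. The claim is that then, for every fixed $A$,
\[
\sum_{q\le X^\vartheta}\max_{(a,q)=1}|\Delta(\alpha*\beta;a\bmod q)|\ll X\log^{-A}X .
\]
$GEH$ means that this holds for all $\vartheta<1$. We put $\vartheta_0:=1$ when $GEH$ is assumed and $\vartheta_0:=1/2$ otherwise. Apart from the theorems of Mertens and Siegel--Walfisz, we quote only the following facts.

\begin{thm}\label{quoted}
Fix $\vartheta<\vartheta_0$ and $A,C\ge1$.
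\begin{enumerate}
\item[(i)] $GEH[\vartheta]$ holds. (For $\vartheta_0=1/2$ this is due to Motohashi \cite{Mot}; see \cite[Theorem 2.8]{Pol}.)
\item[(ii)] The von Mangoldt function satisfies $\sum_{q\le X^\vartheta}\max_{(a,q)=1}|\Delta(\Lambda\one_{[X,2X]};a\bmod q)|\ll X\log^{-A}X$. (This is the Bombieri--Vinogradov theorem if $\vartheta_0=1/2$, and \cite[Proposition 2.7]{Pol} if $\vartheta_0=1$.)
\item[(iii)] (Shiu \cite{Shiu}) If $q\le X^\vartheta$, $(a,q)=1$ and $X^{(1+\vartheta)/2}\le Y\le X$, then
\[
\sum_{\substack{X<m\le X+Y\\ m\equiv a\bmod q}}\tau(m)^C\ll\frac{Y}{\varphi(q)}(\log X)^{O_C(1)} .
\]
\end{enumerate}
\end{thm}

\section{Outline of the key ingredients}

For functions $g,h$ of one variable define the symmetric bilinear form
\[
\cQ_{\Upsilon,T}(g,h):=\frac{\Upsilon(T)}{T}\int_0^Tg\int_0^Th+\int_0^T\frac{\Upsilon(y)}{y}\int_0^{T-y}\partial_yg(t)\,\partial_yh(t)\,dt\,dy .
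\]
For $F,G$ on $[0,\infty)^k$ we apply it to the \emph{fibres}, that is, in the variable $t_k$:
\[
Q_{\Upsilon,T}(F,G):=\int_{[0,\infty)^{k-1}}\cQ_{\Upsilon,T}\big(F(t',\cdot),G(t',\cdot)\big)\,dt',
\qquad I(F,G):=\int_{[0,\infty)^k}FG .
\]
We omit $T$ when $T=1$, omit $\Upsilon$ when $\Upsilon\equiv1$, and write one argument when the two are equal.

\begin{prop}[Sieve asymptotics]\label{asym}
Let $F,G$ be fixed, smooth and compactly supported, and let $\Upsilon\colon[0,\infty)\to\mathbf R$ be fixed, bounded and continuous. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] (Trivial case) $S(F)+S(G)+S(\Upsilon)\le1$.
\item[(b)] (Elliott--Halberstam case) $\Upsilon\equiv1$, $\ S'(F)+S'(G)\le\vartheta_0$, and $t_k\le1/2$ on both supports.
\end{enumerate}
Then, as $x\to\infty$,
\[
\E[\lambda_F\lambda_G]\to I(F,G),\qquad
\E[\Omega_\Upsilon(L_k)\lambda_F\lambda_G]\to\int\psi(T)\,Q_{\Upsilon,T}(F,G)\,dT .
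\]
\end{prop}

Relabelling the forms gives the same statement for any other index in place of $k$. By a \emph{test function} we mean a bounded, measurable, symmetric $F\colon[0,\infty)^k\to\mathbf R$ with $I(F)>0$ whose fibres have uniformly bounded total variation. The proposition leads to two criteria, in which $\varrho$ is an integer.

\begin{thm}[Conditional sieving]\label{cond}
Assume $GEH$. If a test function $F$ supported on $\frac12\cR_k'$ satisfies $kQ(F)/I(F)<\varrho+1$, then $DHL_\Omega[k;\varrho]$ holds.
\end{thm}

\begin{thm}[Unconditional sieving]\label{uncond}
Let $F$ be a test function supported on $\frac5{18}\cR_k$, and put $F_1:=F\one_{t_1+\dots+t_{k-1}>2/9}$. If
\[
k\,\frac{Q(F)+0.51\,I(F_1)}{I(F)}<\varrho+1,
\]
then $DHL_\Omega[k;\varrho]$ holds.
\end{thm}

\section*{Lemmata}

We need one routine consequence of Theorem \ref{quoted}.

\begin{lemma}\label{equi}
Fix $\vartheta<\vartheta_0$, $\epsilon>0$ and $A,C\ge1$. Let $|\alpha|\le(\tau\log X)^C$, and let $\beta$ be the indicator function either of the integers exceeding $X^\epsilon$ or of the prime powers exceeding $X^\epsilon$. Then, uniformly for $X<X'\le2X$,
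\[
\sum_{q\le X^\vartheta}\tau(q)^C\max_{(a,q)=1}\big|\Delta\big((\alpha*\beta)\one_{(X,X']};a\bmod q\big)\big|\ll X\log^{-A}X .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{quoted}(iii) each discrepancy is $\ll X(\log X)^{O(1)}/\varphi(q)$. By Cauchy--Schwarz we may therefore omit the factor $\tau(q)^C$.

We first note that $\beta$ itself satisfies
\begin{equation}\label{beta}
\sum_{q\le Y^{\vartheta'}}\max_{(a,q)=1}|\Delta(\beta\one_J;a\bmod q)|\ll Y\log^{-A}Y
\end{equation}
for every fixed $\vartheta'<\vartheta_0$ and every interval $J\subset[1,Y]$. For the integers each discrepancy is $O(1)$. For $\Lambda/\log$ in place of $\beta$, the bound follows from Theorem \ref{quoted}(ii) by dyadic decomposition and partial summation. The powers $p^j$ with $j\ge2$ are negligible. Indeed, for bounded $j$ a reduced class modulo $q$ has $q^{o(1)}$ roots of order $j$, and only $Y^{1/j_0+o(1)}$ prime powers up to $Y$ have $j>j_0$. So they contribute $Y^{1/2+o(1)}+Y^{\vartheta'+1/j_0+o(1)}$, which is acceptable for a large fixed $j_0$.

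Now write $\alpha*\beta$ as a sum of terms $\alpha(r)\beta(m)$, and fix $\epsilon'>0$ with $\vartheta<(1-\epsilon')\vartheta_0$. For each $r\le X^{\epsilon'}$ apply \eqref{beta} with $Y=2X/r$; the moduli with $(q,r)>1$ contribute nothing. The sum over these $r$ is acceptable.

For $r>X^{\epsilon'}$, cut the ranges of $r$ and $m$ into intervals with ratio of endpoints $1+\delta$, where $\delta=\log^{-B}X$. A box which meets the boundary of the region $X<rm\le X'$ has all its products within $O(\delta X)$ of $X$ or $X'$. By Theorem \ref{quoted}(iii) these boxes contribute $\ll\delta X(\log X)^{O_C(1)}$ in total, which is acceptable for large $B$. There are $(\log X)^{O(1)}$ boxes inside the region. On each of them $\beta$ satisfies the Siegel--Walfisz condition, and Theorem \ref{quoted}(i) applies.
\end{proof}

\section{Proof of Proposition \ref{asym}}

Let $\fa$ be either the constant $1$ or $\Omega_\Upsilon$, and put $\rho(m):=(A_k/m)\,\psi(\log_x(m/A_k))$. The weights $\psi(\log_xn)/n$ and $\rho(L_k(n))$ differ by $O(n^{-2})$, and both vanish unless $x^{1+\eta}\ll n\ll x^{1+2\eta}$. By the divisor bound it suffices to evaluate
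\[
\Sigma:=\sum_n\rho(L_k(n))\,\fa(L_k(n))\,\lambda_F(n)\lambda_G(n).
\]
Expand $\lambda_F$ and $\lambda_G$ as sums over $\bd=(d_i)$ and $\be=(e_i)$, and write
\[
C_{\bd,\be}:=\widetilde F(\log_x\bd)\,\widetilde G(\log_x\be)\prod_{i=1}^k\mu(d_i)\mu(e_i),
\qquad q:=\prod_{i<k}[d_i,e_i],\qquad r:=[d_k,e_k].
\]
Only tuples for which $W,[d_1,e_1],\dots,[d_{k-1},e_{k-1}]$ are pairwise coprime contribute; a dash will mark this restriction. For such a tuple, the conditions $[d_i,e_i]\mid L_i(n)$ with $i<k$ say that $m=L_k(n)$ runs over one class $a\bmod A_kq$. This class does not depend on $d_k,e_k$, and it is reduced because $L_k(n)$ is coprime to $W$ and to the other $L_i(n)$. Thus $\Sigma=\Sigma_1+\Sigma_2$, where
\[
\Sigma_1:=\sideset{}{'}\sum_{\bd,\be}\frac{C_{\bd,\be}}{\varphi(A_kq)}\sum_{\substack{(m,Wq)=1\\ r\mid m}}\rho(m)\fa(m),
\qquad
\Sigma_2:=\sideset{}{'}\sum_{\bd,\be}C_{\bd,\be}\,\Delta\big(\rho\,\fa\,\one_{r\mid\cdot}\,;a\bmod A_kq\big).
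\]
We show that $\Sigma_2\ll\log^{-A}x$ for every fixed $A$, and then compute $\Sigma_1$.

Extend $\widetilde F$ to a smooth compactly supported function on $\mathbf R^k$, and apply Fourier inversion to $e^{t_1+\dots+t_k}\widetilde F(t)$. Treat $\widetilde G$ and $\psi$ in the same way. For $t\in[0,\infty)^k$ and real $T$ this gives
\begin{equation}\label{fourier}
\widetilde F(t)=\int\widehat F(\xi)e^{-z\cdot t}d\xi,\qquad
\widetilde G(t)=\int\widehat G(\xi')e^{-z'\cdot t}d\xi',\qquad
\psi(T)=\int\widehat\psi(\xi_0)e^{-z_0T}d\xi_0 .
\end{equation}
Here $z_j=1+\sqrt{-1}\,\xi_j$, $z_j'=1+\sqrt{-1}\,\xi_j'$, and $\widehat F,\widehat G,\widehat\psi$ decay faster than any power. We put $s_j:=z_j/\log x$ and $s_j':=z_j'/\log x$.

\subsection*{The error term in the trivial case}

By complete additivity,
\begin{equation}\label{additive}
\Omega_\Upsilon(m)\one_{r\mid m}=\Omega_\Upsilon(r)\one_{r\mid m}+\sum_{p^j}\Upsilon(\log_xp)\one_{rp^j\mid m}.
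\end{equation}
The multiples of any given integer in an interval have discrepancy $O(1)$ in every reduced class. By partial summation, their discrepancy with the weight $\rho$ is $O(x^{-1-\eta})$. There are at most $x^{S(F)+S(G)+o(1)}$ relevant pairs $\bd,\be$ and at most $x^{S(\Upsilon)+o(1)}$ relevant prime powers. Hence $\Sigma_2\ll x^{-\eta+o(1)}$ for both choices of $\fa$.

\subsection*{The error term in the Elliott--Halberstam case}

The support conditions let us impose $d_k,e_k\le x^{1/2}$ and $q\le x^{\vartheta_0}$ in $\Sigma_2$. Having done so, insert \eqref{fourier} for $\widetilde F$ and $\widetilde G$. For given $\xi,\xi'$, summation over $d_k,e_k$ replaces $\one_{r\mid m}$ by $(c*1)(m)$, where
\[
c(r):=\sum_{\substack{[d,e]=r\\ d,e\le x^{1/2}}}\mu(d)\mu(e)\,d^{-s_k}e^{-s_k'} .
\]
The sequence $c$ is bounded by $\tau^2$, is supported on $[1,x]$, and does not depend on $q$. The remaining coefficients are bounded by $1$, and each $q$ arises $\tau(q)^{O(1)}$ times.

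Split the support of $\rho$ into dyadic ranges $(X,2X]$. Since $X\gg x^{1+\eta}$, there are fixed $\epsilon>0$ and $\vartheta<\vartheta_0$ with $x\le X^{1-2\epsilon}$ and $A_kq\le X^\vartheta$. Let $\beta_1$ and $\beta_2$ be the indicator functions of the prime powers $\le X^\epsilon$ and $>X^\epsilon$. By \eqref{additive},
\[
\Omega\cdot(c*1)=(c\,\Omega)*1+(c*\beta_1)*1+(c*1)*\beta_2 .
\]
The sequences $c$, $c\,\Omega$ and $c*\beta_1$ are supported on $[1,X^{1-\epsilon}]$. So when they are convolved with $1$ and evaluated at $m>X$, the argument of $1$ exceeds $X^\epsilon$. Lemma \ref{equi} therefore applies to $c*1$ and to each of the three terms above. We have $\rho\ll X^{-1}$ and $\rho'\ll X^{-2}$ on $(X,2X]$, so partial summation gives a bound $O(\log^{-A}x)$, uniformly in $\xi,\xi'$. Summing over $X$ and integrating, we get $\Sigma_2\ll\log^{-A}x$ for every fixed $A$.

\subsection*{The main term}

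Insert \eqref{fourier} into $\Sigma_1$, now with no restriction on the sizes of $\bd,\be$. Since $A_k/\varphi(A_k)=W/\varphi(W)$,
\[
\Sigma_1=\frac W{\varphi(W)}\iiint\widehat\psi(\xi_0)\widehat F(\xi)\widehat G(\xi')\,A_k^{s_0}\,K_\fa\;d\xi_0\,d\xi\,d\xi',
\]
where
\[
K_\fa:=\sideset{}{'}\sum_{\bd,\be}\frac1{\varphi(q)}\prod_{i=1}^k\frac{\mu(d_i)\mu(e_i)}{d_i^{s_i}e_i^{s_i'}}\sum_{\substack{(m,Wq)=1\\ r\mid m}}\frac{\fa(m)}{m^{1+s_0}} .
\]
All the $s_j,s_j'$ have real part $1/\log x$, so the sum of the absolute values of the terms of $K_\fa$ is $(\log x)^{O(1)}$. This justifies the interchange.

Put $\gamma_i(p):=(1-p^{-s_i})(1-p^{-s_i'})$. In each term of $K_\fa$, a prime $p\nmid W$ divides at most one of $[d_1,e_1],\dots,[d_{k-1},e_{k-1}],m$. Hence
\[
K_1=\prod_{p\nmid W}E_p,\qquad E_p:=1+\sum_{i<k}\frac{\gamma_i(p)-1}{p-1}+\frac{\gamma_k(p)}{p^{1+s_0}-1}.
\]
As $p>8k$, we have $|E_p-1|\le(3k+1)/(p-1)\le1/2$. The additivity of $\Omega_\Upsilon$ then gives
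\begin{equation}\label{KOmega}
K_{\Omega_\Upsilon}=K_1\sum_{p\nmid W}\frac{\Upsilon(\log_xp)\,\gamma_k(p)}{E_p}\sum_{j\ge1}\frac j{p^{j(1+s_0)}}
=K_1\sum_{p\nmid W}\frac{\Upsilon(\log_xp)\,\gamma_k(p)}{p^{1+s_0}}\Big(1+O\Big(\frac1p\Big)\Big).
\end{equation}
We have $|\gamma_k(p)|\le2|z_k|\log_xp$. By Mertens' theorem, the last sum is $O(|z_k|)$, and for fixed frequencies it tends to
\[
Y:=\int_0^\infty\frac{\Upsilon(y)}y(1-e^{-z_ky})(1-e^{-z_k'y})\,e^{-z_0y}\,dy .
\]

Up to $O(p^{-2})$, uniformly in the frequencies, $E_p$ agrees with the Euler factor at $p$ of
\[
\mathcal Z:=\frac{\zeta(1+s_0)\,\zeta(1+s_0+s_k+s_k')}{\zeta(1+s_0+s_k)\,\zeta(1+s_0+s_k')}\prod_{i<k}\frac{\zeta(1+s_i+s_i')}{\zeta(1+s_i)\,\zeta(1+s_i')} .
\]
When all the $s_j,s_j'$ are $0$, that factor is $(1-1/p)^{k-1}$, while $E_p=(p-k)/(p-1)$. So $K_1/\mathcal Z$ is bounded, and for fixed frequencies it tends to $\fS\varphi(W)/W$. Using $\zeta(1+s)\sim1/s$ we obtain
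\begin{equation}\label{limit}
\frac{W(\log x)^{k-1}}{\varphi(W)\,\fS}\,K_1\longrightarrow Z\prod_{i<k}\frac{z_iz_i'}{z_i+z_i'},
\qquad Z:=\frac{(z_0+z_k)(z_0+z_k')}{z_0(z_0+z_k+z_k')}=1+\frac{z_kz_k'}{z_0(z_0+z_k+z_k')} .
\end{equation}
For $K_{\Omega_\Upsilon}$ the limit has the extra factor $Y$.

The quantity $(\log x)^{k-1}K_\fa$ is bounded by a fixed polynomial in the absolute values of the frequencies. If they are all at most $\sqrt{\log x}$, this follows from $|\zeta(1+s)|\asymp1/|s|$. Otherwise it follows from the bound $(\log x)^{O(1)}$. Since $A_k^{s_0}$ is bounded and tends to $1$, dominated convergence lets us pass to the limit inside the integral for $\Sigma_1$.

It remains to undo the Fourier transforms. Let $g_i(t):=z_ie^{-z_it}$ and $h_i(t):=z_i'e^{-z_i't}$. Then
\[
\frac{z_iz_i'}{z_i+z_i'}=\int_0^\infty g_ih_i,\qquad Z=1+\int_0^\infty e^{-z_0T}\Big(\int_0^Tg_kh_k\Big)dT .
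\]
We also have $1-e^{-z_ky}=\int_0^yg_k$ and $(1-e^{-z_ky})g_k=-\partial_yg_k$, and likewise for $h_k$. A product of Laplace transforms is the transform of the convolution, so
\[
YZ=\int_0^\infty e^{-z_0T}\,\cQ_{\Upsilon,T}(g_k,h_k)\,dT .
\]
Integration against $\widehat\psi(\xi_0)$ turns $e^{-z_0T}$ into $\psi(T)$, and turns the term $1$ of $Z$ into $\psi(0)=0$. Differentiating \eqref{fourier} once in each variable, we see that integration against $\widehat F(\xi)$ turns $\prod_ig_i(t_i)$ into $F(t)$. In the same way $\prod_ih_i(t_i)$ becomes $G(t)$. By bilinearity, the limit for $\fa=\Omega_\Upsilon$ is $\int\psi(T)Q_{\Upsilon,T}(F,G)\,dT$. The limit for $\fa=1$ is $\int\psi(T)\int_{t_k\le T}FG\,dt\,dT$, which equals $I(F,G)$ because $t_k\le1$ on the supports. \qed

\section{Proof of Theorems \ref{cond} and \ref{uncond}}

We begin by smoothing. Fix a smooth symmetric probability density $\phi$ supported on $[0,1]^k$, and put $F^\eta(t):=\int F(t+\eta s)\phi(s)\,ds$. This operation is linear. It produces a smooth function and preserves symmetry and upper bounds for sums of coordinates on the support.

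Let $F,G$ be bounded and compactly supported, with fibres of uniformly bounded variation. Then $F^\eta\to F$ and $G^\eta\to G$ in $L^2$ as $\eta\to0$. Moreover, $\int|\partial_yF^\eta\,\partial_yG^\eta|\,dt\ll y$ uniformly in $\eta$, where $\partial_y$ acts on $t_k$. By dominated convergence in $y$,
\begin{equation}\label{smooth}
I(F^\eta,G^\eta)\to I(F,G),\qquad\int\psi(T)\,Q_{\Upsilon,T}(F^\eta,G^\eta)\,dT\to Q_\Upsilon(F,G)\qquad(\eta\to0).
\end{equation}
In both proofs we apply Lemma \ref{crit} with $\nu:=\lambda_{F^\eta}^2$ and $\eta$ small. As $F$ is symmetric, it is enough to consider the index $i=k$.

\begin{proof}[Proof of Theorem \ref{cond}]
We have $S'(F^\eta)\le1/2$, and $t_k\le1/2$ on the support. So case (b) of Proposition \ref{asym} applies, and the claim follows from \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
Put $F_0:=F-F_1$ and $\Upsilon(y):=(1-\frac94y)_+$. Richert's inequality
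\[
\Omega(m)=\tfrac94\log_xm+\sum_{p^j\mid m}\big(1-\tfrac94\log_xp\big)\le\tfrac94\log_xm+\Omega_\Upsilon(m)
\]
holds for every $m\ge1$. We use it only on the part of $\nu$ which comes from $F_1$. For large $x$ and $\psi(\log_xn)\ne0$ this gives
\[
\Omega(L_k)\,\nu\le\Omega(L_k)\,\lambda_{F_0^\eta}\lambda_{F^\eta+F_1^\eta}+\Big(\tfrac94(1+3\eta)+\Omega_\Upsilon(L_k)\Big)\lambda_{F_1^\eta}^2 .
\]
Case (b) of Proposition \ref{asym} applies to the first term, because $\frac29+\frac5{18}=\frac12$. Case (a) applies to the second term and to $\E[\nu]$, because $\frac5{18}+\frac5{18}+\frac49=1$. By \eqref{smooth}, as $x\to\infty$ and then $\eta\to0$, we have $\E[\nu]\to I(F)$, and the average of the right-hand side tends to
\begin{equation}\label{total}
Q(F)-Q(F_1)+\tfrac94I(F_1)+Q_\Upsilon(F_1).
\end{equation}

For $g$ supported on $[0,1]$, the form $\cQ$ with the weight $y\mapsto y$ is
\[
\Big(\int g\Big)^2+\iint_{0<t<t'<1}(g(t)-g(t'))^2\,dt\,dt'=\int g^2 .
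\]
Since $\cQ_\Upsilon$ is linear in $\Upsilon$, the quantity \eqref{total} equals $Q(F)+Q_{\Upsilon^*}(F_1)$, where
\[
\Upsilon^*(y):=-1+\tfrac94y+\Upsilon(y)=\big(\tfrac94y-1\big)_+ .
\]
Every fibre $g$ of $F_1$ is supported on $[0,\frac1{18}]$. Thus $\partial_yg=-g$ on $[0,\infty)$ for $y\ge\frac49$, and $(\int g)^2\le\frac1{18}\int g^2$. Therefore
\[
\cQ_{\Upsilon^*}(g)\le\Big(\frac54\cdot\frac1{18}+\int_{4/9}^1\Big(\frac94-\frac1y\Big)dy\Big)\int g^2=\Big(\frac{95}{72}-\log\frac94\Big)\int g^2\le0.51\int g^2 .
\]
So \eqref{total} is at most $Q(F)+0.51\,I(F_1)$, and Lemma \ref{crit} completes the proof.
\end{proof}

\section{Solving variational problems}

Let $\theta$ be $\frac5{18}$ or $\frac12$, and use $t/\theta$ as the new variable. Suppose that in this variable a fibre $g$ is supported on $[0,w]$ with $w\le1$. In the double integral defining $\cQ$, we integrate explicitly over the points $t+y$ outside the support. Apart from a Jacobian which is common to $Q$ and $I$, the fibre then contributes $\int g^2$ to $I$ and
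\begin{equation}\label{fibre}
\theta\Big(\int_0^wg\Big)^2+\iint_{0<t<t'<w}\frac{(g(t)-g(t'))^2}{t'-t}\,dt\,dt'+\int_0^wg(t)^2\log\frac{1/\theta-t}{w-t}\,dt
\end{equation}
to $Q$.

\subsection{Polynomials on a simplex}

Put $u:=1-t_1-\dots-t_k$ in the new variables. Let $(\theta,\kappa)$ be $(\frac5{18},0.51)$ in the unconditional case and $(\frac12,0)$ under $GEH$.

\begin{lemma}\label{closed}
Let $F=\sum_ac_au^a$ on $\cR_k$ and $F=0$ elsewhere, where the $c_a\ge0$ are not all zero. Then the quotient in Theorem \ref{uncond}, respectively Theorem \ref{cond}, is at most
\begin{equation}\label{bound}
k\,\frac{\sum_{a,b}\omega_{ab}\,m_{ab}}{\sum_{a,b}\omega_{ab}},\qquad\omega_{ab}:=c_ac_b\binom{k+a+b}{k}^{-1},
\end{equation}
where, with $n=a+b$ and $N=k+n$,
\begin{multline}\label{mab}
m_{ab}:=H_N+H_a+H_b-2H_n+\log\frac1\theta\\
+\frac\theta{N+1}\Big(\frac{(n+1)(n+2)}{(a+1)(b+1)}-1-\frac\theta{N+2}\Big)+\frac\kappa{5^N}\sum_{j=n+2}^N\binom Nj4^{N-j}.
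\end{multline}
\end{lemma}

\begin{proof}
On a fibre, $u=w-t_k$ runs over $[0,w]$. Expand \eqref{fibre} bilinearly and consider the pair $u^a,u^b$. The first term is $\theta w\frac{n+1}{(a+1)(b+1)}\int_0^wu^n\,du$. The second is
\[
\int_0^wu^n\,du\int_0^1\frac{(1-v^a)(1-v^b)}{1-v}\,dv=(H_a+H_b-H_n)\int_0^wu^n\,du .
\]
In the third we use $\log(1/\theta-t_k)\le\log(1/\theta)-\theta t_k-\theta^2t_k^2/2$.

Now $\int_{\cR_k}u^n\,dt=\big(k!\binom Nk\big)^{-1}$. Under the probability measure on $\cR_k$ proportional to $u^n\,dt$, the variables $u$, $t_k$ and $w=u+t_k$ have beta distributions with parameters $(n+1,k)$, $(1,N)$ and $(n+2,k-1)$. So the means of $-\log u$, $t_k$, $t_k^2$ and $w$ are
\[
H_N-H_n,\qquad\frac1{N+1},\qquad\frac2{(N+1)(N+2)},\qquad\frac{n+2}{N+1}.
\]
Finally, $F_1$ is the restriction of $F$ to $w<\frac15$, and this event has probability $5^{-N}\sum_{j=n+2}^N\binom Nj4^{N-j}$. Adding these contributions gives \eqref{mab}.
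\end{proof}

We choose
\[
F=\begin{cases}
1+5ku+k(k-1)(k-2)\,u^3&\text{unconditionally},\\[0.5ex]
1+4ku+\frac35k(k-1)(k-2)\,u^3&\text{under }GEH.
\end{cases}
\]
Tables C and D list the numbers \eqref{mab} and the resulting bound \eqref{bound}, all rounded up. The weights $\omega_{ab}$ are non-negative, so the rounding goes in the safe direction.

\begin{center}
Table C. The unconditional case.\\[1ex]
\begin{tabular}{|c||c|c|c|c|c|c||c|}\hline
$k$&$m_{00}$&$m_{01}$&$m_{11}$&$m_{03}$&$m_{13}$&$m_{33}$&\eqref{bound}\\\hline
2&2.8875&2.2534&2.4737&&&&4.861\\
3&3.2329&2.4867&2.6585&2.0558&2.6351&2.9454&7.889\\
4&3.5095&2.6846&2.8176&2.1807&2.7502&3.0392&11.154\\
5&3.7428&2.8594&2.9592&2.2934&2.8539&3.1250&14.612\\
6&3.9451&3.0177&3.0884&2.3970&2.9487&3.2042&18.232\\
7&4.1234&3.1633&3.2085&2.4938&3.0366&3.2777&21.992\\
8&4.2822&3.2983&3.3215&2.5853&3.1191&3.3464&25.877\\
9&4.4246&3.4242&3.4288&2.6729&3.1973&3.4112&29.877\\
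10&4.5530&3.5418&3.5313&2.7573&3.2722&3.4725&33.984\\\hline
\end{tabular}
\end{center}

\begin{center}
Table D. The $GEH$ case.\\[1ex]
\begin{tabular}{|c||c|c|c|c|c|c||c|}\hline
$k$&$m_{00}$&$m_{01}$&$m_{11}$&$m_{03}$&$m_{13}$&$m_{33}$&\eqref{bound}\\\hline
2&2.3390&1.7640&1.9682&&&&3.852\\
3&2.6390&1.9682&2.1372&1.5911&2.1211&2.4116&6.325\\
5&3.0539&2.2816&2.4076&1.7972&2.3241&2.5823&11.868\\
6&3.2102&2.4076&2.5194&1.8866&2.4119&2.6579&14.870\\
7&3.3451&2.5194&2.6199&1.9688&2.4927&2.7281&17.997\\
8&3.4638&2.6199&2.7112&2.0448&2.5675&2.7937&21.234\\
9&3.5699&2.7112&2.7948&2.1155&2.6370&2.8553&24.570\\
10&3.6657&2.7948&2.8720&2.1817&2.7021&2.9133&27.997\\\hline
\end{tabular}
\end{center}

For example, take $k=7$ in Table C, so that $F=1+35u+210u^3$. Counting each off-diagonal pair twice, the six columns have the weights
\[
1,\quad\tfrac{35}4,\quad\tfrac{1225}{36},\quad\tfrac72,\quad\tfrac{490}{11},\quad\tfrac{3675}{143}.
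\]
Their sum exceeds $117.522$, the weighted sum of the row is less than $369.211$, and $7\cdot369.211/117.522<21.992$.

In every row the last entry is less than $\varrho_k+1$. This proves Theorem \ref{main} except for $k=4$ under $GEH$.

\begin{remark}
The last column of Table D exceeds the computer-optimized values in \cite[Table C]{Lew} by less than $0.01$ in each row, which gives an independent check on the arithmetic.
\end{remark}

\subsection{The case $k=4$ under $GEH$}

Take $\theta=\frac12$ and $F=1+6u$ on $\cR_4'$, again in the new variables. Fix $t_1,t_2,t_3$ with sum $s\le1$ and minimum $\sigma$. The fibre is $g(t)=\alpha+6(w-t)$ on $[0,w]$, where $w=1-s+\sigma$ and $\alpha=1-6\sigma$. Using $\log(2-t)\le\log2-t/2$, we find that \eqref{fibre} is at most $U\log(2/w)+V$, where
\[
U:=\int_0^wg^2=\alpha^2w+6\alpha w^2+12w^3,\qquad
V:=\alpha^2\Big(w+\frac{w^2}4\Big)+\alpha(3w^2+2w^3)+10w^3+3w^4 .
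\]
The image of $dt_1\,dt_2\,dt_3$ is the measure $3(1-w-2\sigma)\,d\sigma\,dw$ on the region $0\le\sigma\le\min(w,\frac{1-w}2)$. Up to a null set this region is $D_1\setminus D_2$, where
\[
D_1:=\{0\le w\le1,\ 0\le\sigma\le\tfrac{1-w}2\},\qquad D_2:=\{0\le w\le\tfrac13,\ w\le\sigma\le\tfrac{1-w}2\}.
\]
Put $y=1-w$ on $D_1$ and $y=1-3w$ on $D_2$. For fixed $w$, the slice has mass $\frac34y^2$. On it $\alpha$ has variance $\frac12y^2$, and mean $w$ for $D_1$ and $-3w$ for $D_2$. Hence the means of $U$ and $V$ on a slice are
\[
\begin{array}{lll}
D_1:&19w^3+\frac12wy^2,&\quad14w^3+\frac{21}4w^4+\frac12y^2(w+\frac14w^2),\\[1ex]
D_2:&3w^3+\frac12wy^2,&\quad10w^3-\frac34w^4+\frac12y^2(w+\frac14w^2).
\end{array}
\]
We integrate these against $y^2\,dw$, dropping the common factor $\frac34$. For this we use $\int_0^1w^i(1-w)^j\,dw=i!\,j!/(i+j+1)!$ and the fact that an extra factor $-\log w$ multiplies this integral by $H_{i+j+1}-H_i$. The results are as follows.
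\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|}\hline
&U&-U\log w&V\\\hline
D_1&\frac13&\frac{79}{360}&\frac{253}{840}\\
D_2&\frac1{405}&\frac{149}{48600}+\frac{\log3}{405}&\frac{89}{22680}\\\hline
\end{array}
\]
Therefore
\[
\frac{Q(F)}{I(F)}\le\log2+\frac{405}{134}\Big(\frac{79}{360}+\frac{253}{840}-\frac{149}{48600}-\frac{\log3}{405}-\frac{89}{22680}\Big)<2.2374 .
\]
So $4Q(F)/I(F)<8.95$, and Theorem \ref{cond} gives $DHL_\Omega[4;8]$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
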